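\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbf{R}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\md}{\mathbf{d}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\ox}{\bar{x}}
\newcommand{\tx}{\tilde{\mathbf{x}}}
\newcommand{\oy}{\bar{\mathbf{y}}}
\newcommand{\T}{\intercal}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
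\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Stepsize and Iteration Bounds for the\\ Push-Pull Gradient Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine up to absolute constants the worst-case stepsize and iteration complexity of the Push-Pull gradient method over directed networks. Suppose that $n$ agents hold $L$-smooth costs, and that the row- and column-stochastic weight matrices have mixing time at most $\tau$ and diagonal entries at least $a$. Let $T=\min\{\tau^2,\tau/a,\tau+4n^2/a^2\}$. We show that stepsizes up to $1/(288nLT)$ give linear convergence. No convexity is needed: it suffices that the average cost satisfies the Polyak--{\L}ojasiewicz inequality. The resulting iteration complexity is $O((\kappa T/\vartheta)\log(1/\epsilon))$, where $\kappa$ is the condition number and $\vartheta$ is the inner product of the two stationary distributions. Strongly convex quadratic examples show that, for a common stepsize, both bounds are optimal for all $a\le1/2$, all $\vartheta$, and all $n,\tau,\kappa$ above absolute constants. For doubly stochastic weights with spectral gap $\delta$ and self-weights bounded away from zero, the optimal worst-case stepsize has order $\delta^{3/2}/L$. The main tool is a resolvent inequality for stochastic matrices, which we prove with a convex polygon in the complex plane.
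\end{abstract}

\section{Introduction}

In this paper, $n\ge2$ agents linked by a directed network cooperate to solve
\begin{equation}\label{problem}
\min_{x\in\mathbb{R}^p}\ f(x):=\frac1n\sum_{i=1}^n f_i(x),
\end{equation}
where only agent $i$ has access to $f_i$. The Push-Pull method of Pu, Shi, Xu and Nedi\'c \cite{pu}, found independently in a similar form by Xin and Khan \cite{xin}, mixes the decision variables with a row-stochastic matrix and tracks the gradients with a column-stochastic one.

Theorem~1 of \cite{pu} proves linear convergence when every $f_i$ is $\mu$-strongly convex and $L$-smooth. Its stepsize bound involves the equivalence constants of two specially constructed norms. On a fixed network the bound is of order $\mu/L^2$, so the certified number of iterations is at least quadratic in $\kappa=L/\mu$. A remark after that theorem leaves a tighter bound as an open problem. We give a bound that is explicit and free of $\mu$, and we prove that it cannot be improved in terms of the parameters it uses.

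\subsection{Related Work}

Gradient tracking with a doubly stochastic matrix is studied in \cite{xu,nos,qu}, and its network dependence is refined in \cite{kol,ay}. For symmetric matrices, Tian, Chai and Xu \cite{tcx} obtain exact worst-case rates of two tracking methods. For nonsymmetric doubly stochastic matrices with gap $\delta$, the general guarantee is a stepsize of order $\delta^2/L$; see Alghunaim, Cai and Sayed \cite[Theorem~1]{acs}. That paper also refines the analysis for diagonalizable matrices, using an eigenvector condition number and the ratios $|1-\lambda|/(1-|\lambda|)$ of the eigenvalues. For normal matrices with large self-weights these ratios are $O(\delta^{-1/2})$, which anticipates the exponent $3/2$ in Corollary~\ref{cor:ds} below. The lower bounds of \cite{acs} concern gradient noise.

For general pairs of row- and column-stochastic matrices, reference \cite{nnn} gives explicit conditions for linear convergence, also on time-varying graphs. Reference \cite{liao} treats a compressed variant under the Polyak--{\L}ojasiewicz (PL) inequality. You and Pu \cite{yp} and Liang, Luo and Yuan \cite{lly} prove sublinear rates for stochastic nonconvex problems, with constants given by sums of norms of matrix powers. Reference \cite{whay} identifies the leading noise term on periodic networks. We know of no earlier matching upper and lower bounds on the stepsize or the linear rate of Push-Pull over directed networks. Acceleration \cite{song} and algorithm-independent lower bounds \cite{lhxy} are separate questions; our lower bounds concern Push-Pull itself.

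We borrow three ideas. The small-gain argument in exponentially weighted sequence norms comes from \cite{nos}. Gradient increments serve as the feedback signal, as in \cite{tcx}. The use of planar convex polygons to study stochastic matrices goes back to Dmitriev and Dynkin \cite{dd}, who applied it to eigenvalues.

\subsection{Main Contribution}

First, we prove linear convergence on every network covered by \cite{pu}, under an explicit stepsize condition and without convexity (Theorem~\ref{thm:upper}). When the self-weights are bounded away from zero, the condition is $\max_i\alpha_i\le\mathrm{const}/(nL\tau)$. Bounding the two consensus processes separately by their mixing times would give $\tau^2$ in place of $\tau$. The saving comes from a new inequality for stochastic matrices (Lemma~\ref{lem:polygon}).

Second, we prove that the stepsize and the resulting complexity are optimal simultaneously in the number of agents, the mixing time, the self-weights, the overlap of the stationary distributions, and the condition number (Theorem~\ref{thm:lower}).

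Third, we show that the directed ring attains our bound for doubly stochastic weights, and that the inverse overlap is a cost on every network, even with individually tuned stepsizes (Theorem~\ref{thm:more}).

\subsection{Organization of the Paper}

Section~\ref{sec:method} recalls the method and defines the network parameters. Section~\ref{sec:upper} proves convergence, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:concl} concludes. The appendices contain the proofs of the lemmas.

\subsection{Notation and Assumption}

The local variables of the agents form the rows of $\mx,\my\in\mathbb{R}^{n\times p}$, and row $i$ of $\nabla F(\mx)$ is $\nabla f_i(x_i)$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\|\cdot\|_q$ for the $\ell_q$ norm of a vector or the induced norm of an $n\times n$ matrix. Thus $\|\cdot\|_\infty$ is the largest absolute row sum. The imaginary unit is $\ii$, and $1/0:=\infty$.

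\begin{assumption}\label{asp:f}
Each $\nabla f_i$ is $L$-Lipschitz and $f^*:=\inf f$ is finite. For some $\mu\in[0,L]$,
\[
\|\nabla f(x)\|^2\ge2\mu\,(f(x)-f^*)\qquad\text{for all }x.
\]
\end{assumption}

The inequality holds if $f$ is $\mu$-strongly convex, and it is vacuous for $\mu=0$.

\section{The Push-Pull Method and Its Network Parameters}\label{sec:method}

Let $\ba=\mathrm{diag}\{\alpha_1,\dots,\alpha_n\}$ be a nonnegative matrix of stepsizes, and let $\ha=\max_i\alpha_i$. Starting from any $\mx_0$ and from $\my_0=\nabla F(\mx_0)$, Push-Pull iterates
\begin{subequations}\label{pp}
\begin{align}
\mx_{k+1}&=\mR(\mx_k-\ba\my_k),\\
\my_{k+1}&=\mC\my_k+\nabla F(\mx_{k+1})-\nabla F(\mx_k).
\end{align}
\end{subequations}

\begin{assumption}\label{asp:net}
The matrices $\mR$ and $\mC^\T$ are nonnegative and row-stochastic. Their powers converge to matrices of rank one:
\[
\mR^k\to\Pi_\mR:=\frac{\one u^\T}{n},\qquad \mC^k\to\Pi_\mC:=\frac{v\one^\T}{n}.
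\]
The effective stepsize $\alpha':=u^\T\ba v/n$ is positive.
\end{assumption}

This holds under the assumptions of \cite{pu}: positive diagonals, spanning trees for $\mR$ and $\mC^\T$ with a common root, and a positive stepsize at some common root.

\begin{definition}\label{def:par}
Let $\mP$ range over $\{\mR,\mC^\T\}$, and put $\Pi_\mP=\lim_k\mP^k$.
\begin{itemize}
\item The \emph{self-weight} $a\ge0$ is any lower bound on the diagonal entries of both matrices.
\item The \emph{mixing times} $\tau$ and $\tau_2$ are any positive integers such that $\|\mP^\tau-\Pi_\mP\|_\infty\le\frac12$ and $\|\mP^{\tau_2}-\Pi_\mP\|_2\le\frac12$ for both matrices.
\item The \emph{imbalance} is $M:=\max_\mP\sup_{k\ge0}\|\mP^k\|_2\in[1,\sqrt n]$.
\item The \emph{overlap} is $\vartheta:=u^\T v/n^2\in(0,1]$.
\end{itemize}
Finally, set
\begin{equation}\label{Theta}
T:=\min\Big\{\tau^2,\ \frac\tau a,\ \tau+\frac{4n^2}{a^2}\Big\},\qquad
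T_2:=\min\Big\{\tau_2^2,\ \frac{\tau_2^{3/2}}{\sqrt a}\Big\},\qquad
\Theta:=36\min\{nT,\ M^2T_2\}.
\end{equation}
\end{definition}

The smallest choice of $\tau$ is the usual total variation mixing time of the slower of the two Markov chains. With a common stepsize $\alpha$ we have $\alpha'=n\vartheta\alpha$.

\section{Convergence Analysis for Push-Pull}\label{sec:upper}

Define $\ox_k:=u^\T\mx_k/n$ and $\tx_k:=\mx_k-\one\ox_k$. We state the main result first.

\begin{theorem}\label{thm:upper}
Suppose that Assumptions~\ref{asp:f} and~\ref{asp:net} hold and that
\begin{equation}\label{step}
\ha\le\frac1{8L\Theta}=\frac1{288L\min\{nT,\,M^2T_2\}}.
\end{equation}
Let $V_0:=f(\ox_0)-f^*+(\|\my_0\|+2L\Theta\|\tx_0\|)^2/(4n\alpha'L^2)$. Then, for all $k\ge0$,
\begin{equation}\label{rate}
f(\ox_k)-f^*\le(1-\alpha'\mu)^kV_0,\qquad
\frac1n\|\tx_k\|^2\le(1-\alpha'\mu)^k\frac{V_0}{\alpha'L^2},
\end{equation}
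and
\begin{equation}\label{grad}
\sum_{k\ge0}(1-\alpha'\mu)^{-k}\|\nabla f(\ox_k)\|^2\le\frac{17V_0}{\alpha'}.
\end{equation}
If $\mu>0$, all agents converge to a common minimizer of $f$ at the rate $O((1-\alpha'\mu)^{k/2})$.
\end{theorem}

The factor $1-\alpha'\mu$ is the standard guarantee for centralized gradient descent with stepsize $\alpha'$ under the PL inequality. With the common stepsize $1/(288nLT)$, we have $f(\ox_k)-f^*\le\epsilon$ as soon as
\begin{equation}\label{complexity}
k\ge288\,\frac{\kappa T}{\vartheta}\log\frac{V_0}{\epsilon}.
\end{equation}

\begin{corollary}\label{cor:ds}
Let $\mR$ and $\mC$ be doubly stochastic, with $\|\mR-\one\one^\T/n\|_2\le1-\delta$ and $\|\mC-\one\one^\T/n\|_2\le1-\delta$ for some $\delta>0$. Then the conclusions of Theorem~\ref{thm:upper} hold, with $\alpha'=\alpha$, for every common stepsize
\[
0<\alpha\le\frac{\delta^{3/2}\sqrt{\max\{a,\delta\}}}{1152L}.
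\]
\end{corollary}
\begin{proof}
Here $u=v=\one$ and $M=1$. We may take $\tau_2=\lceil1/\delta\rceil\le2/\delta$, so that $T_2\le4\delta^{-3/2}/\sqrt{\max\{a,\delta\}}$.
\end{proof}

\begin{remark}
Condition \eqref{step} does not involve $\mu$, the overlap, or the smallest entries of $u$ and $v$. It also places no restriction on the ratio $\alpha'/\ha$, which enters the condition of \cite{pu}. For $\mu=0$, inequality \eqref{grad} is an $O(1/k)$ stationarity bound for general smooth nonconvex problems. Corollary~\ref{cor:ds} needs neither normality nor diagonalizability.
\end{remark}

\begin{remark}
Theorem~\ref{thm:upper} also holds for the update $\mx_{k+1}=\mR\mx_k-\ba\my_k$ of \cite{xin}. In the proof, replace $\mR\mG_\mR\ba$ by $\mG_\mR\ba$ throughout; Lemma~\ref{lem:gain} covers both.
\end{remark}

\subsection{Preliminary Analysis}

We identify a sequence $(\mathbf{w}_k)_{k\ge0}$ with the formal series $\mathbf{w}=\sum_k\mathbf{w}_kz^{-k}$. For $\mP\in\{\mR,\mC,\mC^\T\}$, define
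\begin{equation}\label{G}
\mG_\mP(z):=\sum_{k\ge0}(\mP^k-\Pi_\mP)z^{-k-1}.
\end{equation}
Then $(z\mI-\mP)\mG_\mP=\mI-\Pi_\mP$ and $(z\mI-\mP)^{-1}=\Pi_\mP/(z-1)+\mG_\mP$.

Put $\md_0:=\my_0$ and $\md_k:=\nabla F(\mx_k)-\nabla F(\mx_{k-1})$ for $k\ge1$, and let $\oy_k:=\one\one^\T\nabla F(\mx_k)/n$. Since $\my_k=\sum_{j\le k}\mC^{k-j}\md_j$ and $\sum_{j\le k}\Pi_\mC\md_j=\Pi_\mC\oy_k$, we have
\begin{equation}\label{y}
\my=\Pi_\mC\oy+z\mG_\mC\md,\qquad (z-1)\Pi_\mC\oy=z\Pi_\mC\md .
\end{equation}
Unrolling the $\mx$-update gives $\tx=z\mG_\mR\tx_0-\mR\mG_\mR\ba\my$. Hence
\begin{equation}\label{xt}
\tx=z\mG_\mR\tx_0-\mR\mG_\mR\ba\Pi_\mC\oy-z\mR\mG_\mR\ba\mG_\mC\md .
\end{equation}
Since $\Pi_\mR\ba\Pi_\mC=\alpha'\one\one^\T/n$, the weighted average satisfies
\begin{equation}\label{xb}
\one(\ox_k-\ox_{k+1})=\Pi_\mR\ba\my_k=\alpha'\oy_k+\me_k,\qquad \me:=z\Pi_\mR\ba\mG_\mC\md .
\end{equation}
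Finally, let $\Delta_k:=\mx_{k+1}-\mx_k$. The sequence $\tx_{k+1}-\tx_k$ has series $(z-1)\tx-z\tx_0$. Combining \eqref{y}--\eqref{xb}, we obtain
\begin{equation}\label{dx}
\Delta=z(\mR-\mI)\mG_\mR\tx_0-\alpha'\oy-z\mH\md,
\end{equation}
where
\begin{equation}\label{H}
\mH(z):=\Pi_\mR\ba\mG_\mC+\mR\mG_\mR\ba\Pi_\mC+(z-1)\mR\mG_\mR\ba\mG_\mC .
\end{equation}
No multiplier in \eqref{xt}--\eqref{dx} contains a positive power of $z$, so all of them are causal convolutions.

\subsection{Supporting Lemmas}

The last term of \eqref{H} contains two resolvents, each of which can have size $\tau$. To bound it we split the factor $z-1$ evenly between them. The first lemma is a routine resolvent estimate.

\begin{lemma}\label{lem:res}
Let $\mP\in\{\mR,\mC^\T\}$. Let $(q,t,M_q)$ be either $(\infty,\tau,1)$ or $(2,\tau_2,M)$. For $1-\frac1{8t}\le|z|\le1$, the series \eqref{G} converges absolutely, and
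\[
\|\mP^j\mG_\mP(z)\|_q\le M_q\min\Big\{4t,\ \frac6{a|z-1|^2}\Big\},\qquad j\in\{0,1\}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:res}.
\end{proof}

The next lemma is the key step. It limits how much a vector can concentrate on a few agents if it nearly oscillates under a stochastic matrix.

\begin{lemma}\label{lem:polygon}
Let $\mP$ be any nonnegative row-stochastic matrix, let $z\in\mathbb{C}$, and let $g$ be a complex row vector with $g\one=0$. Then
\[
|z-1|\,\|g\|_2^2\le\|g\|_1\,\|g(z\mI-\mP)\|_1+2\,|1-\re z|\,\|g\|_1^2 .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:polygon}.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $t=\tau$ if $nT\le M^2T_2$, and let $t=\tau_2$ otherwise. For $\mP\in\{\mR,\mC^\T\}$, $j\in\{0,1\}$ and $1-\frac1{8t}\le|z|\le1$,
\[
\|\Pi_\mP\|_2^2\le\frac\Theta t,\qquad
\|\mP^j\mG_\mP(z)\|_2^2\le\Theta t,\qquad
|z-1|\,\|\mP^j\mG_\mP(z)\|_2^2\le\Theta .
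\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gain}.
\end{proof}

From now on $t$ is as in Lemma~\ref{lem:gain}. Since $\|\Pi_\mP\|_2\ge1$, we have $t\le\Theta$. Also, $\mG_\mC$ is the transpose of $\mG_{\mC^\T}$. On the annulus of Lemma~\ref{lem:gain}, each of the three terms of \eqref{H} therefore has norm at most $\ha\Theta$, and
\begin{equation}\label{gains}
\|\mH\|_2\le3\ha\Theta,\qquad
\|\mR\mG_\mR\ba\mG_\mC\|_2\le\ha\Theta t,\qquad
\|\mG_\mR\|_2,\ \|\mR\mG_\mR\|_2\le\Theta .
\end{equation}
Moreover,
\begin{equation}\label{aprime}
\alpha'\le\ha\,\frac{\|u\|\|v\|}n=\ha\|\Pi_\mR\|_2\|\Pi_\mC\|_2\le\frac{\ha\Theta}t .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}

By \eqref{step} and \eqref{aprime}, $L\ha\Theta\le\frac18$ and $L\alpha't\le\frac18$. Put $\rho:=\sqrt{1-\alpha'\mu}$, so that $\rho\ge\rho^2\ge1-\frac1{8t}$. Fix $N\ge0$ and define
\[
\tn{\mathbf{w}}^2:=\sum_{k=0}^N\rho^{-2k}\|\mathbf{w}_k\|^2 .
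\]
Suppose that a causal multiplier $\mathbf{B}(z)$ converges absolutely on $|z|=\rho$. Parseval's identity, applied to $\mathbf{w}$ truncated after time $N$, gives $\tn{\mathbf{B}\mathbf{w}}\le\max_{|z|=\rho}\|\mathbf{B}(z)\|_2\,\tn{\mathbf{w}}$. We treat $\tx_0$ as an impulse at time $0$.

First we bound the gradient increments. Set
\[
D:=\rho\tn{\md},\qquad J:=\frac{\|\my_0\|+2L\Theta\|\tx_0\|}{L\alpha'},\qquad Z:=\tn{\oy}+J .
\]
Since $\|\md_{k+1}\|\le L\|\Delta_k\|$, relations \eqref{dx} and \eqref{gains} give
\[
D\le\|\my_0\|+L\tn{\Delta}\le L\alpha'Z+\tfrac38D .
\]
Hence $D\le\frac85L\alpha'Z$. Inserting this in \eqref{xb} and \eqref{xt}, we get
\begin{align}
\tn{\me}&\le\ha\Theta D\le\tfrac15\alpha'Z,\label{eb}\\
L\tn{\tx}&\le L\Theta\|\tx_0\|+\tfrac18\tn{\oy}+\tfrac t8D
\le\tfrac1{16}J+\tfrac18\tn{\oy}+\tfrac1{40}Z\le\tfrac3{20}Z.\label{xtb}
\end{align}

Next we compare the step taken by $\ox_k$ with the true gradient. Let $s_k:=(\ox_k-\ox_{k+1})/\alpha'$ and $r_k:=s_k-\nabla f(\ox_k)$. By \eqref{xb}, $\one s_k=\oy_k+\me_k/\alpha'$. Smoothness gives $\|\oy_k-\one\nabla f(\ox_k)\|\le L\|\tx_k\|$. Thus \eqref{eb} and \eqref{xtb} imply
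\[
\sqrt n\,\tn{r}\le\tfrac7{20}Z,\qquad Z\le\sqrt n\,\tn{s}+\tfrac15Z+J .
\]
With $J_0:=J/\sqrt n$, it follows that
\begin{equation}\label{rb}
\tn{r}\le\tfrac7{16}(\tn{s}+J_0),\qquad \frac{L}{\sqrt n}\tn{\tx}\le\tfrac3{16}(\tn{s}+J_0).
\end{equation}
In particular, $\tn{r}^2\le\frac25(\tn{s}^2+J_0^2)$.

Finally, let $\phi_k:=f(\ox_k)-f^*$, and note that $V_0=\phi_0+\alpha'J_0^2/4$. Smoothness, Assumption~\ref{asp:f} and $L\alpha'\le\frac18$ give
\begin{align*}
\phi_{k+1}&\le\phi_k-\frac{\alpha'}2\|\nabla f(\ox_k)\|^2-\frac{\alpha'}2(1-L\alpha')\|s_k\|^2+\frac{\alpha'}2\|r_k\|^2\\
&\le\rho^2\phi_k-\frac{7\alpha'}{16}\|s_k\|^2+\frac{\alpha'}2\|r_k\|^2 .
\end{align*}
Multiply by $\rho^{-2k}$ and sum over $0\le k\le N$. Since $\frac7{16}-\frac15\ge\frac15$ and $\rho^2\ge\frac45$,
\[
\rho^{-2N}\phi_{N+1}+\frac{\alpha'}5\tn{s}^2\le\rho^2\phi_0+\frac{\alpha'}5J_0^2\le\rho^2V_0 .
\]
This proves the first bound in \eqref{rate}, and it gives $\tn{s}\le\sqrt{5V_0/\alpha'}$. Also $J_0\le2\sqrt{V_0/\alpha'}$. The second bound in \eqref{rate} and the bound \eqref{grad} now follow from \eqref{rb}, because $N$ is arbitrary and
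\[
\tfrac3{16}(\sqrt5+2)<1,\qquad \big(\sqrt5+\tfrac7{16}(\sqrt5+2)\big)^2<17 .
\]
If $\mu>0$, then $\|\ox_{k+1}-\ox_k\|=\alpha'\|s_k\|=O(\rho^k)$. So $\ox_k$ converges at this rate, and by \eqref{rate} its limit is a minimizer to which all agents converge at the same rate. \qed

\section{Lower Bounds for Push-Pull}\label{sec:lower}

In this section $\mu>0$, and we work in the smaller class of problems considered in \cite{pu}. For a given network and given stepsizes, define the worst-case rate
\[
\varrho:=\sup\ \limsup_{k\to\infty}\|\mx_k-\one x^*\|^{1/k}.
\]
The supremum is over all initial points and all $\mu$-strongly convex, $L$-smooth functions $f_1,\dots,f_n$, and $x^*$ is the minimizer of $f$.

\begin{theorem}\label{thm:lower}
There are absolute constants $n_0,\tau_0,K_0$ with the following property. Let $n\ge n_0$ and $\tau\ge\tau_0$ be integers, let $a\in[0,\frac12]$, and let $\vartheta\in(0,1]$. Then some network with these four parameters, which also satisfies the assumptions of \cite{pu}, behaves as follows under every common stepsize $\alpha>0$.
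\begin{enumerate}
\item[(a)] If $\alpha>K_0/(nLT)$, Push-Pull diverges on a problem of the form $f_i(x)=\frac L2x^2+c_ix$.
\item[(b)] If $\kappa\ge576K_0$, then $\varrho\ge1-2K_0\vartheta/(\kappa T)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:upper} with $\alpha=1/(288nLT)$ gives $\varrho\le1-\vartheta/(576\kappa T)$ on every network with these parameters. In the ranges of Theorem~\ref{thm:lower} we therefore have
\begin{equation}\label{minimax}
\frac1{2K_0}\,\frac{\kappa T}{\vartheta}\ \le\ \sup_{\text{networks}}\ \inf_{\alpha>0}\ \frac1{\max\{1-\varrho,0\}}\ \le\ 576\,\frac{\kappa T}{\vartheta}.
\end{equation}
So the factor $\kappa T/\vartheta$ in \eqref{complexity} is optimal, in each of the three regimes of $T$.

\begin{theorem}\label{thm:more}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge n_0$ and $a\in(0,\frac12]$. Let $\mR=\mC=a\mI+(1-a)\mathbf{S}$, where $\mathbf{S}$ is the cyclic shift, and put $\delta=1-\|\mR-\one\one^\T/n\|_2$. Then $\delta\le a$, and Push-Pull diverges on a quadratic problem for every common stepsize $\alpha>500\,\delta^{3/2}\sqrt a/L$. For every $\kappa\ge1$ and every common stepsize, $\varrho\ge1-500\,\delta^{3/2}\sqrt a/\kappa$.
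\item[(b)] Take any network with $a>0$ and any stepsize matrix $\ba$ satisfying Assumption~\ref{asp:net}. If $\kappa\ge64n\Theta/a$, then $\varrho\ge1-8n^2\vartheta/(a\kappa)$.
\end{enumerate}
\end{theorem}

Part (a) shows that Corollary~\ref{cor:ds} is sharp. Part (b) shows that, for large $\kappa$, the best complexity on each individual network is $\kappa/\vartheta$ up to a factor polynomial in $n$, $\tau$ and $1/a$.

\begin{remark}
The overlap can be exponentially small under the usual uniform weights. Take the digraph with self-loops and edges $i\to i+1$, $i\to1$ and $n\to i$. Give equal weights to in-neighbors in $\mR$ and to out-neighbors in $\mC$, so that $a=1/n$. The equation $\mC v=v$ gives $2v_i=v_{i-1}+3v_n/n$ for $3\le i<n$, and $(1-1/n)v_n=v_{n-1}/3$. Hence $v_i=O(n2^{-i})$. By symmetry $u_i=v_{n+1-i}$, so $\vartheta=O(n2^{-n})$. By Theorem~\ref{thm:more}(b), for large $\kappa$ no choice of stepsizes avoids a complexity exponential in $n$ on this strongly connected graph.
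\end{remark}

\subsection{Preliminaries}

For the scalar costs $f_i(x)=\frac h2x^2+c_ix$ with $h\in[\mu,L]$, iteration \eqref{pp} multiplies the state $(\mx,\my)$ by
\[
\mA_h:=\begin{bmatrix}\mR&-\mR\ba\\ h(\mR-\mI)&\mC-h\mR\ba\end{bmatrix}.
\]
The eigenvalue equations of $\mA_h$ are equivalent to
\begin{equation}\label{eig}
(z\mI-\mR)\mx+\mR\ba\my=0,\qquad -h(z-1)\mx+(z\mI-\mC)\my=0 .
\end{equation}

Let $z$ be an eigenvalue of $\mA_h$ but not of $\mC$, with eigenvector $(\mx,\my)$. Then $z\ne1$, and the second equation gives $\mx\ne0$ and $\one^\T\my=h\one^\T\mx$. Take the real or the imaginary part of the eigenvector as $(\mx_0,\my_0)$, and set $c_i=y_{i,0}-hx_{i,0}$. Then $\my_0=\nabla F(\mx_0)$ and $x^*=0$. For at least one of the two choices, $\limsup_k|z|^{-k}\|\mx_k\|>0$. Hence
\begin{equation}\label{eigrate}
\varrho\ge|z|,\quad\text{and the iterates are unbounded if }|z|>1 .
\end{equation}

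Our examples are built from the following component.

\begin{definition}\label{def:block}
Let $m\ge3$ and $b\ge1$ be integers, let $\beta\in(0,1)$, and let $0\le\varepsilon\le\beta(1-\beta)/m^2$. Put $\sigma=1-\beta-\varepsilon$. A \emph{ring block} is a set of agents $(j,l)\in\mathbb{Z}_m\times\{1,\dots,b\}$ with the following weights.
\begin{itemize}
\item Row $(j,l)$ of $\mR$ puts weight $\beta$ on $(j,l)$, weight $\sigma$ on $(j+1,1)$, and weight $\varepsilon$ on a fixed outside agent $o$.
\item Row $(j,l)$ of $\mC^\T$ puts weight $\beta$ on $(j,l)$, weight $\sigma$ on $(j-1,1)$, and weight $\varepsilon$ on $o$.
\item The rows of the outside agents put no weight on the block.
\end{itemize}
If $\varepsilon=0$, there need not be any outside agents.
\end{definition}

\subsection{Supporting Lemmas}

The first lemma shows that large stepsizes make a ring block resonate.

\begin{lemma}\label{lem:unstable}
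There is an absolute constant $m_0\ge13$ such that the following holds. Suppose that the network contains a ring block with $m\ge m_0$, and that the agents use a common stepsize $\alpha$ with
\[
\alpha hb\ge4000\,\frac{\beta^2(1-\beta)}{m^3}.
\]
Then $\mA_h$ has an eigenvalue of modulus greater than $1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:unstable}.
\end{proof}

The second shows that, on every network, the rate in Theorem~\ref{thm:upper} has the right order.

\begin{lemma}\label{lem:slow}
If Assumption~\ref{asp:net} holds and $\ha\mu\Theta\le\frac1{16}$, then $\varrho\ge1-2\alpha'\mu$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:slow}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $n_0=m_0+2$ and $\tau_0=32m_0^2$. We shall choose $m$ and $\beta$ such that
\begin{equation}\label{constraints}
m_0\le m\le n-2,\qquad \beta\ge a,\qquad 8m^2\le\beta(1-\beta)\tau .
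\end{equation}
Form a ring block with $b=\lfloor(n-2)/m\rfloor$ and $\varepsilon=\beta(1-\beta)/m^2$. At least two agents, $o$ and $o'$, lie outside it. Let $e_i$ be the $i$th unit row vector, and let $\pi=\vartheta e_o+(1-\vartheta)e_{o'}$. For every outside agent $i$, let row $i$ of $\mR$ be $\frac12(e_i+\pi)$, and let row $i$ of $\mC^\T$ be $\frac12(e_i+e_o)$.

All diagonal entries are positive and at least $a$, and $o$ is a common root. We have $u^\T=n\pi$ and $v^\T=ne_o$, so the overlap is $\vartheta$.

To check the mixing time, note that each of the two Markov chains leaves the block with probability $\varepsilon$ per step. Outside the block, it is resampled from its stationary distribution with probability $\frac12$ per step. The first resampling has expected time at most $1/\varepsilon+2\le2/\varepsilon$. Since $\tau\ge8/\varepsilon$ by \eqref{constraints}, it occurs by time $\tau$ with probability at least $\frac34$. Hence $\|\mP^\tau-\Pi_\mP\|_\infty\le\frac12$ for both chains.

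Since $mb\ge n/4$, Lemma~\ref{lem:unstable} and \eqref{eigrate} give divergence for $h=L$ whenever
\begin{equation}\label{Q}
\alpha\ge\frac{16000}{nLQ},\qquad Q:=\frac{m^2}{\beta^2(1-\beta)} .
\end{equation}
We consider two choices, each of which satisfies \eqref{constraints}.
\begin{enumerate}
\item Take $m=m_0$, and take $\beta\in[\frac12,1)$ with $\beta(1-\beta)=8m_0^2/\tau$. Then $Q\ge\tau/8$.
\item Take $\beta=\max\{a,16m_0^2/\tau\}\le\frac12$ and $m=\min\{n-2,\lfloor\sqrt{\beta\tau}/4\rfloor\}$. If $\beta=a$, then $m\ge\min\{n/2,\sqrt{a\tau}/8\}$, so $Q\ge\frac1{64}\min\{4n^2/a^2,\tau/a\}$. Otherwise $Q\ge m_0^2/\beta^2=\tau^2/(256m_0^2)$.
\end{enumerate}
Because $T\le\tau+\min\{\tau^2,\tau/a,4n^2/a^2\}$, the better choice has $Q\ge T/(512m_0^2)$. This proves (a) with $K_0=16000\cdot512\,m_0^2$.

For (b), part (a) lets us assume that $\alpha\le K_0/(nLT)$. Then $\alpha\mu\Theta\le36K_0/\kappa\le\frac1{16}$. Lemma~\ref{lem:slow} gives
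\[
\varrho\ge1-2n\vartheta\alpha\mu\ge1-\frac{2K_0\vartheta}{\kappa T}. \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:more}}

For (a), the matrix $\mR$ is normal, and its eigenvalues satisfy $|\lambda_j|^2=1-4a(1-a)\sin^2(\pi j/n)$. Hence $4a/n^2\le\delta\le4\pi^2a/n^2\le a$. The network is a ring block with $m=n$, $b=1$, $\beta=a$ and $\varepsilon=0$. Since $4000a^2/n^3\le500\,\delta^{3/2}\sqrt a$, Lemma~\ref{lem:unstable} and \eqref{eigrate} give the divergence. For the remaining stepsizes, take $f_i(x)=\mu x^2/2$ and $\mx_0=\one$. Then $\mx_k=(1-\alpha\mu)^k\one$, so $\varrho\ge1-\alpha\mu\ge1-500\,\delta^{3/2}\sqrt a/\kappa$.

For (b), we may assume that $\varrho\le1$. By \eqref{eigrate}, the $2n$ eigenvalues of $\mA_L$ then lie in the closed unit disk. Therefore
\[
-2n\le\operatorname{tr}\mA_L=\operatorname{tr}\mR+\operatorname{tr}\mC-L\sum_iR_{ii}\alpha_i\le2n-La\ha .
\]
Thus $\ha\le4n/(aL)$, and so $\ha\mu\Theta\le\frac1{16}$. Since $\alpha'\le n\vartheta\ha$, Lemma~\ref{lem:slow} completes the proof. \qed

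\section{Conclusions}\label{sec:concl}

We have shown that the largest common stepsize that is safe for Push-Pull on all networks with given size, mixing time and self-weight has order $1/(nLT)$. The corresponding worst-case complexity has order $\kappa T/\vartheta$. The upper bounds need only smoothness and the PL inequality, and the lower bounds are attained by strongly convex quadratics.

These results are optimal over classes of networks. A particular network may allow larger stepsizes, especially if each agent tunes its own. For an individual network, Theorems~\ref{thm:upper} and~\ref{thm:more}(b) determine the best complexity only up to a factor polynomial in $n$, $\tau$ and $1/a$. We have not treated time-varying or gossip versions of the method.

\appendices
\section{Proofs for the Convergence Analysis}

Throughout this appendix, $w:=|z-1|$, and we drop the subscript $\mP$ from $\mG_\mP$ and $\Pi_\mP$.

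\subsection{Proof of Lemma~\ref{lem:res}}\label{app:res}

We always have $\|\mP^k-\Pi\|_q\le2M_q$. For $k\ge lt$ with $l\ge1$, the identity $\mP^k-\Pi=\mP^{k-lt}(\mP^t-\Pi)^l$ gives $\|\mP^k-\Pi\|_q\le2^{-l}M_q$. Bernoulli's inequality gives $|z|^{-t}\le8/7$. Grouping the terms of the series into blocks of length $t$, we obtain
\[
\|\mP^j\mG\|_q\le M_qt\cdot\frac87\Big(2+\sum_{l\ge1}\Big(\frac47\Big)^l\Big)\le4M_qt .
\]
If $aw^2<1/(2t)$, this already implies the second bound.

Suppose then that $aw^2\ge1/(2t)$. Since $1-|z|^2\le1/(4t)$,
\[
|z-a|^2-(1-a)^2=aw^2-(1-a)(1-|z|^2)\ge aw^2/2 .
\]
As $|z-a|+(1-a)\le2$, the number $r:=a+|z-a|$ satisfies $r\ge1+aw^2/4$. The matrix $\mP-a\mI$ is nonnegative with row sums $1-a<|z-a|$, so
\[
(z\mI-\mP)^{-1}=\sum_{k\ge0}\frac{(\mP-a\mI)^k}{(z-a)^{k+1}} .
\]
Consequently, the entries of $\mP^j(z\mI-\mP)^{-1}$ are bounded in modulus by those of $\mP^j(r\mI-\mP)^{-1}=\sum_k\mP^{k+j}r^{-k-1}$. The latter matrix has norm at most $M_q/(r-1)$. Since $w\le2$,
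\[
\|\mP^j\mG\|_q\le\frac{4M_q}{aw^2}+\frac{M_q}w\le\frac{6M_q}{aw^2}. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:polygon}}\label{app:polygon}

By conjugation, assume that $\im z\ge0$. Relabel the agents so that $g_l=|g_l|e^{\ii\theta_l}$ with $0\le\theta_1\le\dots\le\theta_n<2\pi$. Define
\[
\xi_l:=\ii\sum_{k\le l}g_k .
\]
Because $g\one=0$, we have $\xi_0=\xi_n=0$ and $|\xi_l|\le\|g\|_1/2$. These points are the vertices of a convex polygon, and $g_l$ is an outer normal at $\xi_l$. Precisely,
\begin{equation}\label{normal}
\re\big[g_l(\bar\xi_l-\bar\xi_k)\big]\ge0\qquad\text{for all }k,l .
\end{equation}
To verify this, fix $l$ and let $k$ run cyclically through $l+1,\dots,n,1,\dots,l$. The increments of $\re(g_l\bar\xi_k)$ equal $-|g_l||g_k|\sin(\theta_k-\theta_l)$. They are first nonpositive and then nonnegative, and their sum is zero. So $\re(g_l\bar\xi_k)$ never exceeds its value at $k=l$.

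Let $\eta:=g(z\mI-\mP)$ and $S:=\sum_lg_l\bar\xi_l$. Since the rows of $\mP$ sum to one,
\[
\sum_k\eta_k\bar\xi_k=(z-1)S+\sum_{l,k}P_{lk}\,g_l(\bar\xi_l-\bar\xi_k).
\]
By \eqref{normal}, it follows that $\re[(z-1)S]\le\|\eta\|_1\|g\|_1/2$. Now $|\re S|\le\|g\|_1^2/2$. Since $g_l=-\ii(\xi_l-\xi_{l-1})$,
\[
\im S=-\sum_l\re\big[(\xi_l-\xi_{l-1})\bar\xi_l\big]
=-\frac12\sum_l\big(|\xi_l|^2-|\xi_{l-1}|^2+|g_l|^2\big)=-\frac12\|g\|_2^2 .
\]
Therefore
\[
(\im z)\,\|g\|_2^2\le\|g\|_1\|\eta\|_1+|1-\re z|\,\|g\|_1^2 .
\]
Adding the inequality $|1-\re z|\,\|g\|_2^2\le|1-\re z|\,\|g\|_1^2$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:gain}}\label{app:gain}

Suppose first that $t=\tau_2$, so that $\Theta=36M^2T_2\ge36M^2t$. The first two bounds follow from $\|\Pi\|_2\le M$ and Lemma~\ref{lem:res}. For $w>0$, the same lemma gives both $w\|\mP^j\mG\|_2^2\le32M^2t^2$ and
\[
w\|\mP^j\mG\|_2^2\le M^2w\,(4t)^{3/2}\Big(\frac6{aw^2}\Big)^{1/2}\le\frac{20M^2t^{3/2}}{\sqrt a}.
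\]
This proves the third bound.

Now suppose that $t=\tau$, so that $\Theta=36nT\ge36n\tau$. The squared spectral norm of a matrix is at most $n$ times the largest squared Euclidean norm of a row. In particular, $\|\Pi\|_2^2\le n$. Let $g$ be a row of $\mP^j\mG$. By Lemma~\ref{lem:res},
\[
\|g\|_2\le\|g\|_1\le\min\Big\{4\tau,\frac6{aw^2}\Big\},
\]
which gives the second bound. It remains to prove that $w\|g\|_2^2\le36T$.

We have $g\one=0$. The vector $g(z\mI-\mP)$ is a row of $\mP^j-\Pi$, so its $\ell_1$ norm is at most $2$. Also $2(1-\re z)=w^2+1-|z|^2\le w^2+1/(4\tau)$. Lemma~\ref{lem:polygon} therefore gives
\begin{equation}\label{key}
w\|g\|_2^2\le2\|g\|_1+\frac{\|g\|_1^2}{4\tau}+w^2\|g\|_1^2\le12\tau+w^2\|g\|_1^2 .
\end{equation}
We check the three terms of $T$ in turn.
\begin{itemize}
\item Directly, $w\|g\|_2^2\le2(4\tau)^2=32\tau^2$.
\item Multiplying the two bounds on $\|g\|_1$ gives $w^2\|g\|_1^2\le24\tau/a$. Then \eqref{key} gives $w\|g\|_2^2\le36\tau/a$.
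\item If $w\le1/(2n)$, then $w^2\|g\|_1^2\le nw^2\|g\|_2^2\le\frac12w\|g\|_2^2$, and \eqref{key} gives $w\|g\|_2^2\le24\tau$. Otherwise $w^2\|g\|_1^2\le36/(aw)^2\le144n^2/a^2$. In both cases $w\|g\|_2^2\le36(\tau+4n^2/a^2)$.
\end{itemize}
This completes the proof. \qed

\section{Proofs for the Lower Bounds}

\subsection{Proof of Lemma~\ref{lem:unstable}}\label{app:unstable}

Write $\gamma=\alpha h$, $\nu=1-\beta$, $\theta=2\pi/m$, $\omega=e^{\ii\theta}$ and $\lambda=\beta+\sigma\omega$. Consider the vectors that vanish outside the block and equal $\omega^j\xi_1$ at $(j,1)$ and $\omega^j\xi_2$ at $(j,l)$ for $l\ge2$. Their entries sum to zero, so $\mC$ sends no net mass to $o$. They thus form a subspace invariant under both $\mR$ and $\mC$. In the coordinates $(\xi_1,\xi_2)$, these matrices act as
\[
\begin{bmatrix}\lambda&0\\ \sigma\omega&\beta\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\lambda&(b-1)\sigma\omega\\0&\beta\end{bmatrix}.
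\]
If $b=1$, only the first coordinate is present. Put $\chi_y(z):=(z-y)^2+\gamma y(z-1)$ for $y\in\{\lambda,\beta\}$. The determinant of the system \eqref{eig} on this subspace is $\chi=\chi_\lambda$ if $b=1$, and
\[
\chi(z)=\chi_\lambda(z)\chi_\beta(z)+\gamma(b-1)\sigma^2\omega^2z(z-1)\qquad\text{if }b\ge2 .
\]
Every root of $\chi$ is an eigenvalue of $\mA_h$. Suppose, for a contradiction, that all roots lie in the closed unit disk.

Below, $m_0$ is taken large and all implied constants are absolute. In particular, they do not depend on $\beta$, $b$, $\varepsilon$ or $\gamma$. Since $\varepsilon\le\nu\theta^2$,
\[
\sigma=\nu(1+O(\theta^2)),\qquad \lambda-1=\ii\nu\theta(1+O(\theta)).
\]

First we show that $\gamma b$ is small. We have $\chi(1)\ne0$, and $\chi'(1)/\chi(1)$ is the sum of $1/(1-z_i)$ over the roots $z_i$. Its real part is therefore nonnegative. Explicitly,
\[
\frac{\chi'(1)}{\chi(1)}=\frac2{1-\lambda}+\frac{\gamma\lambda}{(1-\lambda)^2}
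+\Big[\frac2\nu+\frac{\gamma\beta}{\nu^2}\Big]+\frac{\gamma(b-1)\sigma^2\omega^2}{(1-\lambda)^2\nu^2},
\]
where the bracket is absent if $b=1$. Since $\re\frac1{1-\lambda}=O(1/\nu)$, the real part equals
\[
O(1/\nu)-\frac{\gamma b\,(1+O(\theta))}{\nu^2\theta^2}.
\]
Hence $\gamma b=O(\nu\theta^2)$.

Next we locate a root near $\lambda$. Put $\zeta:=\sqrt{\gamma b\nu\theta}=O(\nu\theta^{3/2})$, and let $z=\lambda+\zeta\xi$ with $|\xi|\le2$. Then
\[
z-1=\ii\nu\theta(1+O(\theta^{1/2})),\qquad z-\beta=\nu(1+O(\theta)),\qquad \chi_\beta(z)=\nu^2(1+O(\theta)).
\]
On this disk, the roots of $\chi$ are therefore the zeros of the analytic function
\[
(z-\lambda)^2+\gamma(z-1)\Big(\lambda+\frac{(b-1)\sigma^2\omega^2z}{\chi_\beta(z)}\Big)
=\zeta^2\big(\xi^2+\ii+O(\theta^{1/2})\big).
\]
By Rouch\'e's theorem, there is a root with $|\xi-e^{-\ii\pi/4}|\le\frac1{10}$. Since $\lambda=1+O(\theta)$, this root satisfies
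\[
|z|\ge\frac{\re(z\bar\lambda)}{|\lambda|}\ge|\lambda|+\frac\zeta2 .
\]
On the other hand,
\[
1-|\lambda|\le1-|\lambda|^2=1-(1-\varepsilon)^2+2\beta\sigma(1-\cos\theta)\le2\varepsilon+\beta\nu\theta^2\le2\beta\nu\theta^2 .
\]
Because $16(2\pi)^3<4000$, the hypothesis gives $\gamma b>16\beta^2\nu\theta^3$, that is, $\zeta>4\beta\nu\theta^2$. Thus $|z|>1$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:slow}}\label{app:slow}

By \eqref{aprime}, the real interval $[1-2\alpha'\mu,1]$ lies in the annulus of Lemma~\ref{lem:gain}. On it, $\mH$ is real and continuous, and $\|\mu\mH\|_2\le\frac3{16}$ by \eqref{gains}. Hence
\[
\psi(z):=\frac1n\one^\T(\mI+\mu\mH(z))^{-1}\one
\]
satisfies $|\psi(z)-1|\le\frac3{13}$. The function $z-1+\alpha'\mu\psi(z)$ is negative at the left endpoint and positive at $1$, so it vanishes at some interior point $z$. By \eqref{G}, the matrices $z\mI-\mR$ and $z\mI-\mC$ are invertible there, and
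\[
\mathbf{K}:=(z-1)(z\mI-\mR)^{-1}\mR\ba(z\mI-\mC)^{-1}=\frac{\alpha'\one\one^\T}{n(z-1)}+\mH(z).
\]
The nonzero vector $\mx=(\mI+\mu\mH(z))^{-1}\one$ therefore satisfies $(\mI+\mu\mathbf{K})\mx=0$. Together with $\my=\mu(z-1)(z\mI-\mC)^{-1}\mx$, it solves \eqref{eig} for $h=\mu$. Now \eqref{eigrate} gives $\varrho\ge z\ge1-2\alpha'\mu$. \qed

\end{document}
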